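# The meander constant is less than 12.58

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nica showed that irreducible meandric systems are counted by the free cumulants of a product of two independent semicircular variables. The resulting functional equation bounds the growth constant $c$ of closed meanders by $13.39\ldots$. The best bound so far, obtained by computer enumeration, is $c\le 12.806$. We prove $c<12.58$. The proof attaches a random variable to every face of a meander, deforms the counting by means of the free Poisson law, and applies a correlation inequality on trees. It uses no enumeration of meanders.

## 1. Introduction

A *meandric system of order $n$* is a pair of non-crossing pairings of $\{1,\dots,2n\}$, drawn as arcs above and below a line. It is a *meander* if the arcs form a single loop. Let $\mathcal M_n$ be the set of meanders of order $n$, and let $M_n=|\mathcal M_n|$. The limit
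$$c=\lim_{n\to\infty}M_n^{1/n}\le 16$$
exists [1], and numerical extrapolation suggests $c\approx12.263$ [6].

### Previous results

A meandric system is *irreducible* if no proper subinterval of $\{1,\dots,2n\}$ is a union of loops. Let $M_n^{\rm irr}$ count these systems. The main theorem of Nica [9] says that $\sum_n M_n^{\rm irr}x^{2n}$ is the $R$-transform of $\xi\eta$, where $\xi,\eta$ are independent standard semicircular variables. Equivalently, with $H(x)=\mathbb E\,(1-x\xi\eta)^{-1}$,
$$\sum_{n\ge1}M_n^{\rm irr}\,x^{2n}H(x)^{2n}=H(x)-1. \tag{1}$$
This is the functional equation of Lando and Zvonkin [8], and at $x=1/4$ it gives the first bound in the table below. Nica [9, Section 5] proposed treating the meander series itself as an $R$-transform, with the aim of finding upper bounds for $c$.

| Upper bound for $c$ | Source | Method |
|---|---|---|
| $(\pi/(4-\pi))^2=13.39\ldots$ | Lando–Zvonkin [8]; Nica [9] | equation (1) |
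| $12.901$ | Albert–Paterson [1] | cluster method, by computer |
| $12.806$ | Caroppo–Da Lozzo–Di Battista–Vihrovs [3], 2026 | the same method, larger computation |

The best known lower bound is $c\ge 11.380$ [1]. We do not improve it.

### The new result

**Theorem 1.** *We have $c<12.58$. In particular, Nica's meander $R$-transform $\sum_nM_nx^{2n}$ has radius of convergence greater than $0.2819$.*

This closes about 40% of the gap between the previous record and the numerical estimate.

In (1), every segment of the line carries its own independent pair $\xi,\eta$. To pass from irreducible systems to meanders, one instead puts an independent semicircular variable $\xi_F$ on every *face* $F$. The factor $H(x)^{2n}$ is then replaced by
$$\mathbb E\prod_{\text{segments }FF'}\frac1{1-x\,\xi_F\xi_{F'}} ,$$
where $F,F'$ are the two faces adjacent to the segment. At $x=1/4$ these expectations are essentially the tree-indexed Catalan sums of Féray and Thévenin [5], which were studied further in [2]. We turn this decomposition into a bound on $c$ in three steps.

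1. We give a weight $u<1$ to each shortest arc. This brings in the free Poisson law (Section 3).
2. We bound the resulting tree integrals from below in terms of the face degrees (Sections 4 and 5).
3. We use an exact recursion to show that the face degrees of a large uniform meander are spread out (Sections 2 and 7).

The inequality that joins these steps is verified in Section 6. All logarithms are natural.

## 2. Faces

Close the line to a circle on the sphere. A meander $M\in\mathcal M_n$ cuts this circle into $2n$ *segments*. The segment from $2n$ to $1$ is the *root segment*. The circle and the loop cut the sphere into $2n+2$ *faces*. The *degree* of a face is the number of segments on its boundary, and a face of degree one is a *leaf*.

The loop bounds two discs, and each is cut by $n$ disjoint segments. So the graph whose vertices are the faces and whose edges are the segments consists of two trees $T_M,T'_M$, each with $n$ edges.

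Let $a_n(d)$ be the number of meanders of order $n$ with exactly $d$ outermost upper arcs. Equivalently, the upper face at the root segment has degree $d$. The set $\mathcal M_n$ is invariant under cyclic rotation of the labels and under exchanging upper and lower arcs. Counting pairs (segment, adjacent face) therefore gives
$$\sum_{M\in\mathcal M_n}\#\{\text{faces of $M$ of degree }d\}=\frac{4n\,a_n(d)}{d}. \tag{2}$$

The next lemma uses a variant of the classical recursion for foldings and semi-meanders; see [4].

**Lemma 2.** *For $n,j\ge1$,*
$$a_{n+1}(1)=\sum_d d\,a_n(d),\qquad a_{n+1}(j)\ge\sum_{d\ge j}a_n(d).$$

*Proof.* Take $M\in\mathcal M_n$ and its $j$-th outermost upper arc from the left, say $\{p,q\}$ with $p<q$. Replace this arc by the upper arcs $\{p,2n+2\}$ and $\{q,2n+1\}$ and the lower arc $\{2n+1,2n+2\}$. The result is a meander with exactly $j$ outermost upper arcs.

This is a bijection from pairs (meander of order $n$, outermost upper arc) onto the meanders of order $n+1$ that contain the lower arc $\{2n+1,2n+2\}$. Indeed, in such a meander the upper arcs at $2n+1$ and $2n+2$ are distinct, by connectedness, and merging them reverses the construction.

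Injectivity gives the inequality. By rotation and reflection, the image is equinumerous with the set of meanders containing the upper arc $\{1,2n+2\}$. That set has $a_{n+1}(1)$ elements, which gives the identity. ∎

## 3. Decorating a meander with other loops

Throughout the paper,
$$\rho=\tfrac1{25},\qquad \beta=(1+\rho)^2,\qquad \sigma=(1-\rho)^2,\qquad u=\frac\sigma\beta=\frac{144}{169},\qquad z=\frac\beta4 .$$
Note that $(1-u)z=\rho$.

Let $\mu(dy)=\frac2\pi\sqrt{(1-y)/y}\,dy$ on $(0,1)$ be the law of $\xi^2/4$, and write $\langle f\rangle=\int f\,d\mu$. Its moments are $\mu_k=C_k/4^k$, where $C_k$ is the Catalan number. Define $\tau=\tau(y)\in(0,1)$ by
$$\tau=\sum_{k\ge1}\mu_ky^k,\qquad\text{equivalently}\qquad y=\frac{4\tau}{(1+\tau)^2}.$$

Let $\Omega=\{-\rho\}\cup(0,1)$. Let $\nu$ be the probability measure on $\Omega$ that equals $\frac{\sigma y}{y+\rho}\,\mu(dy)$ on $(0,1)$ and has its remaining mass at $-\rho$. Put
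$$\varphi_0=1,\qquad \varphi_k(y)=y^{k-1}(y+\rho)\quad(k\ge1).$$
These functions are nonnegative and nondecreasing on $\Omega$.

Call an arc *short* if it has the form $\{i,i+1\}$. Divide a row of points into consecutive blocks of sizes $b_1,\dots,b_r$, and set
$$\Phi(b_1,\dots,b_r)=\sum_{\text{non-crossing pairings}}u^{\#\{\text{short arcs with both ends in one block}\}}.$$

**Lemma 3.** *If $k_1,\dots,k_r\ge1$ and $s=\sum k_i$, then*
$$z^s\,\Phi(2k_1,\dots,2k_r)\ \ge\ \sigma\langle y^{s-r+1}(y+\rho)^{r-1}\rangle=\nu(\varphi_{k_1}\cdots\varphi_{k_r}).$$
*Moreover, $z^s\Phi(2s)=O(1/s)$.*

*Proof.* The polynomial $\Phi(2s)$ counts Dyck paths by peaks, so it is the Narayana polynomial. This is the $s$-th moment of the free Poisson law of rate $u$, whose density away from $0$ is $\frac{1}{2\pi t}\sqrt{4u-(t-1-u)^2}$ [10, Lecture 12]. Hence $\Phi(2s)=u\,\mathbb E(1+u+\sqrt u\,\xi)^{s-1}$. The variable $(2+\xi)/4$ has law $4y\,\mu(dy)$, so
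$$z^s\Phi(2s)=\sigma\big\langle y\,(\rho^2+(1-\rho^2)y)^{s-1}\big\rangle .$$
This is at least $\sigma\langle y^s\rangle$, which proves the case $r=1$. It is $O(1/s)$ because $y\,\mu(dy)$ has bounded density.

For $r\ge2$, separate the pairings that contain the short arc joining the last two blocks. This gives
$$\begin{aligned}\Phi(\dots,2a,2b)&=\Phi(\dots,2a+2b)+(1-u)\,\Phi(\dots,2a-1,2b-1)\\&\ge\Phi(\dots,2a+2b)+(1-u)\,\Phi(\dots,2a+2b-2),\end{aligned}$$
since merging two blocks can only decrease $\Phi$. Multiply by $z^s$ and use induction on $r$. The right side is then at least
$$\sigma\langle y^{s-r+2}(y+\rho)^{r-2}\rangle+\rho\sigma\langle y^{s-r+1}(y+\rho)^{r-2}\rangle,$$
which is the claimed bound. ∎

Let $\gamma_0=1$ and $\gamma_k=\beta\mu_k$ for $k\ge1$. Define
$$g=\sum_{k\ge0}\gamma_k\varphi_k,\qquad K(y,y')=\sum_{k\ge0}\varphi_k(y)\varphi_k(y').$$

Let $T$ be a tree with $n\ge2$ edges and $L$ leaves. Call a vertex *internal* if it is not a leaf, and an edge *internal* if both its ends are internal. An internal vertex $v$ has $\ell_v$ leaf neighbours, $i_v$ internal neighbours, and degree $d_v=\ell_v+i_v$. Define
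$$Z(T)=\int\prod_{vw\text{ internal}}K(y_v,y_w)\prod_{v\text{ internal}}g(y_v)^{\ell_v}\,\nu(dy_v),\qquad W(T)=\beta^n u^L Z(T).$$

**Proposition 4.** $\displaystyle\sum_{n\ge2}16^{-n}\sum_{M\in\mathcal M_n}W(T_M)\,W(T'_M)<\infty$.

*Proof.* Give every meandric system the weight $z^{\#\text{arcs}}u^{\#\text{short arcs}}$. The total weight of all systems is $\sum_N(z^N\Phi(2N))^2$, which is finite by Lemma 3.

Given $M\in\mathcal M_n$, insert $2k_e\ge0$ new points in each segment $e$. Place the points of the root segment to the right of the point $2n$. In each face, choose a non-crossing pairing of the new points on its boundary. The result is a meandric system in which $M$ is the loop through the first point. So the system determines $M$ and all the choices.

A short arc of this system is either a new arc with both ends in one segment, or an arc of $M$ bounding a leaf that received no new points. Fix $M$ and $(k_e)$. Since $u<1$, the total weight of the resulting systems is at least $z^{2n}$ times a product of face factors. By Lemma 3 we may take these factors to be

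- $u\gamma_{k_e}$ for a leaf with segment $e$ (this equals $u$ if $k_e=0$, and $\sigma\mu_{k_e}$ otherwise);
- $\nu\big(\prod_{e}\varphi_{k_e}\big)$ for any other face, where $e$ runs over its segments.

Summing over all $(k_e)$ produces a factor $ug$ for each leaf and a factor $K$ for each internal edge. Since $z^{2n}=16^{-n}\beta^{2n}$, the sum equals $16^{-n}W(T_M)W(T'_M)$. ∎

## 4. Some explicit integrals

For a bounded function $f$ on $\Omega$, put $\hat f_k=\nu(f\varphi_k)$ and $Kf=\sum_k\hat f_k\varphi_k$. For $k\ge1$ we have $\hat f_k=\sigma\langle y^kf\rangle$. Since $\sum\mu_k<\infty$, the function $Kf$ is bounded. If $f>0$, then $Kf$ is positive and nondecreasing. Define
$$G=Kg,\qquad U_d=\nu(g^d),\qquad V_d=\nu(g^{d-1}G),\qquad R_d=V_d/U_d.$$
In particular, $V_2=\sum_k\hat g_k^{\,2}$.

Under $\mu$, the variable $\tau$ has density
$$\frac4\pi\,\frac{(1-\tau)^2}{\sqrt\tau\,(1+\tau)^3}. \tag{3}$$
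Its moments $m_j=\langle\tau^j\rangle$ are therefore given by $m_0=1$, $m_1=\frac{16}\pi-5$, $m_2=17-\frac{160}{3\pi}$, and
$$m_j+3m_{j+1}+3m_{j+2}+m_{j+3}=\frac{64}{\pi(2j+1)(2j+3)(2j+5)}. \tag{4}$$
(This recurrence is equivalent to the formula for star trees in [2].)

We have $g=1+\beta\chi$, where $\chi(-\rho)=0$ and, on $(0,1)$,
$$\chi=(1+\rho/y)\,\tau=\tau+\tfrac\rho4(1+\tau)^2=0.01+1.02\,\tau+0.01\,\tau^2 .$$
Since $\nu(\chi f)=\sigma\langle\tau f\rangle$,
$$U_d=1+\sigma\sum_{j=1}^d\binom dj\beta^j\langle\tau\chi^{j-1}\rangle. \tag{5}$$

**Lemma 5.** *We have $G=U_1+\sigma\chi P$, where $P=\sum_{i\ge0}p_i\tau^i$ and*
$$p_0=1+\beta(2.16\,m_1+m_2),\qquad p_i=\beta(m_i+2.16\,m_{i+1}+m_{i+2})\quad(i\ge1).$$
*Consequently, with $D_j=\langle\tau\chi^jP\rangle$,*
$$V_d=U_1U_{d-1}+\sigma^2\sum_{j=0}^{d-1}\binom{d-1}j\beta^jD_j. \tag{6}$$

*Proof.* Let $h=1+\tau$. Let $J$ be the symmetric integral operator with kernel $1/(1-yy')$ with respect to $\mu$. The polynomials defined by $Q_j(\cos^2\theta)=\sin((2j+1)\theta)/\sin\theta$ are orthonormal for $\mu$, and their generating function gives
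$$\frac1{1-yy'}=h(y)\sum_{j\ge0}\tau(y)^jQ_j(y').$$
Thus $JQ_j=h\tau^j$, and in particular $J1=h$. By symmetry, $\langle hQ_j\rangle=\langle JQ_j\rangle=m_j+m_{j+1}$. Put $S=\sum_{j\ge0}m_{j+1}\tau^j$. Then
$$Jh=h\sum_j(m_j+m_{j+1})\tau^j=h+h^2S.$$
So the numbers $t_k=\langle y^k\tau\rangle$ satisfy $\sum_kt_ky^k=J\tau=h^2S$.

For $k\ge1$ we have $\hat g_k=\sigma(\mu_k+\beta t_k+\beta\rho\,t_{k-1})$. Sum against $\varphi_k$, using $(y+\rho)/y=\chi/\tau$ and $yh^2=4\tau$. This gives
$$G=U_1+\sigma\chi\Big(1+\beta\,\frac{h^2S-m_1}{\tau}+4\beta\rho S\Big).$$
Expanding the bracket gives $P$, since $2+4\rho=2.16$. Formula (6) follows from $\nu(\chi f)=\sigma\langle\tau f\rangle$. ∎

Equations (4) and (5) give the following values, each correct to within one unit of the last digit.

| $j$ | $\langle\tau\chi^{j-1}\rangle$ | $U_j$ |
|---|---|---|
| 1 | 0.09295818 | 1.092661 |
| 2 | 0.02496007 | 1.212232 |
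| 3 | 0.00976099 | 1.370097 |
| 4 | 0.00476312 | 1.583644 |
| 5 | 0.00268148 | 1.879930 |
| 6 | 0.00166688 | 2.301794 |
| 7 | 0.00111398 | 2.918213 |
| 8 | 0.00078658 | 3.842029 |

Keeping only the terms $i\le9$ of $P$ gives, for $D_0,D_1,D_2,D_3$ respectively,
$$0.1199543,\qquad 0.0328424,\qquad 0.0130534,\qquad 0.0064539 .$$

The omitted terms are positive and small. The $m_i$ decrease, so (4) gives $m_i\le 8/\big(\pi(2i-5)(2i-3)(2i-1)\big)$ for $i\ge3$, and hence $\sum_{i\ge10}m_i<0.0025$. Also $p_i\le4.5\,m_i$, $\chi\le1.04$ and $m_{11}<0.000233$. For $j\le3$, the omitted part of $D_j$ is therefore less than
$$4.5\cdot0.0025\cdot1.04^3\cdot0.000233<3\cdot10^{-6}.$$
Now (6) gives
$$\begin{gathered}1.325961<V_2<1.325968,\qquad 1.499752<V_3<1.499766,\\ 1.735291<V_4<1.735317.\end{gathered} \tag{7}$$
It also gives $V_1>1.1945>U_1^2$, that is,
$$R_1>U_1. \tag{8}$$

## 5. A correlation inequality on trees

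Call a real function $F$ on an ordered set *upcrossing* if there are no $s<s'$ with $F(s)>0>F(s')$. For positive functions or sequences, write $f\succeq f'$ if $f/f'$ is nondecreasing. This holds exactly when $f-tf'$ is upcrossing for every real $t$.

We use the following observation. If $F$ is upcrossing and $\omega\ge0$ is bounded and nondecreasing, then
$$F\cdot(\omega-t)\ge0\ \text{ everywhere, for some }t\ge0. \tag{9}$$
Indeed, take for $t$ the supremum of $\omega$ on $\{F<0\}$, or $t=0$ if that set is empty.

The next lemma is an instance of the variation-diminishing principle [7].

**Lemma 6.** *The maps $(b_k)\mapsto\sum b_k\varphi_k$, on summable sequences, and $f\mapsto\hat f$, on bounded functions, preserve the upcrossing property. Hence both preserve $\succeq$.*

*Proof.* Let $(b_k)$ be upcrossing. We may assume it takes both signs. Let $l\ge1$ be the first index with $b_l>0$. The function $\sum b_k\varphi_k$ equals $b_0\le0$ at $-\rho$. On $(0,1)$, every term $b_k\varphi_k/\varphi_l$ is nondecreasing. So the function is upcrossing.

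Now let $f$ be upcrossing and $k<l$. We can write $\varphi_l=\omega\varphi_k$ with $\omega\ge0$ bounded and nondecreasing and $\omega(-\rho)=0$. By (9), $\hat f_l\ge t\hat f_k$ for some $t\ge0$. So $\hat f_k>0$ implies $\hat f_l\ge0$. ∎

**Lemma 7.** *We have $\hat G\succeq\hat g$. The sequence $(R_d)_{d\ge1}$ is nondecreasing and bounded.*

*Proof.* We have $\hat g_0/\gamma_0=U_1$. For $k\ge1$, the ratio $\hat g_k/\gamma_k=u\langle y^kg\rangle/\langle y^k\rangle$ is nondecreasing in $k$, because $g$ is nondecreasing. So $\hat g-t\gamma$ is upcrossing for every $t\ge U_1$. By Lemma 6, so are $G-tg$ and $\hat G-t\hat g$.

Put $r_k=\hat G_k/\hat g_k$. By (8), $r_0=R_1>U_1$. Suppose $k$ is the first index with $r_k>r_{k+1}$. Then $r_k>U_1$, and any $t$ strictly between $\max(U_1,r_{k+1})$ and $r_k$ contradicts the previous paragraph. Hence $\hat G\succeq\hat g$.

Suppose $R_d\ge U_1$. Then $F=g^{d-1}(G-R_dg)$ is upcrossing and $\nu(F)=0$. By (9), $\nu(Fg)\ge0$, which says $R_{d+1}\ge R_d$. Induction starting from (8) proves monotonicity. Finally, $R_d\le\sup G$ because $g\ge1$. ∎

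**Proposition 8.** *If $T$ has $I\ge1$ internal vertices, then*
$$Z(T)\ \ge\ V_2^{\,1-I}\prod_{v\text{ internal}}U_{d_v}R_{d_v}^{\,i_v}.$$

*Proof.* For each internal edge $vw$, define recursively
$$f_{v\to w}=g^{\ell_v}\prod_{v'}Kf_{v'\to v},$$
where $v'$ runs over the internal neighbours of $v$ other than $w$. This is a product of $d_v-1\ge1$ positive nondecreasing factors.

We claim that $\hat f_{v\to w}\succeq\hat g$, and argue by induction on the size of the branch at $v$. If one factor is $g$, then $f_{v\to w}\succeq g$, and Lemma 6 applies. Otherwise one factor is $Kf'$ with $\hat f'\succeq\hat g$. Then $f_{v\to w}\succeq Kf'\succeq G$, so $\hat f_{v\to w}\succeq\hat G\succeq\hat g$ by Lemmas 6 and 7. This proves the claim.

Fix an internal edge $vw$, and let $b=\hat f_{v\to w}$ and $b'=\hat f_{w\to v}$. Apply Chebyshev's sum inequality, with weights $\hat g_k^{\,2}$, to the nondecreasing sequences $b_k/\hat g_k$ and $b'_k/\hat g_k$. It gives
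$$Z(T)=\sum_kb_kb'_k\ \ge\ \frac{\big(\sum_kb_k\hat g_k\big)\big(\sum_kb'_k\hat g_k\big)}{\sum_k\hat g_k^{\,2}}=\frac{Z(T_v)\,Z(T_w)}{V_2}.$$
Here $T_v$ is the component of $T-vw$ containing $v$, with a path of two edges attached at $v$. The tree $T_w$ is defined in the same way.

Apply this cut successively to the $I-1$ original internal edges. We obtain
$$Z(T)\ge V_2^{1-I}\prod_v\nu(g^{\ell_v}G^{i_v}).$$
Finally, Jensen's inequality for the probability measure $g^d\nu/U_d$ gives $\nu(g^{d-i}G^i)\ge U_dR_d^{\,i}$. ∎

Fix $\kappa=0.09105$. Put $Y_1=0$ and, for $d\ge2$,
$$Y_d=\log\frac{U_d}{V_2}+(d-2)\log u+(d-1)\log\beta+\min_{1\le i\le d}\big(i\log R_d-\kappa(i-2)\big). \tag{10}$$
Since $g\ge1$ is bounded and $\log R_d$ is bounded, we have $Y_d=O(d)$.

**Corollary 9.** *As $n\to\infty$,*
$$\frac1n\log M_n+4\sum_d\frac{a_n(d)}{M_n}\,\frac{Y_d}d\ \le\ \log16+O(1/n).$$

*Proof.* In a tree with $n\ge2$ edges and $L$ leaves, the sums over internal vertices satisfy
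$$\sum(d_v-1)=n-1,\qquad\sum(d_v-2)=L-2,\qquad\sum(i_v-2)=-2.$$
Proposition 8 therefore gives $\log W(T)\ge\sum_vY_{d_v}-O(1)$, uniformly in $T$. The value $i_v=0$ occurs only for a star, where it changes the estimate by $O(1)$.

By Proposition 4,
$$\sum_{M\in\mathcal M_n}\exp\Big(\sum_{\text{faces }F}Y_{\deg F}\Big)=O(16^n).$$
Now apply Jensen's inequality to the uniform measure on $\mathcal M_n$, and use (2). ∎

## 6. A lower bound for $Y_d$

Set $c_0=12.58$, $\Lambda=0.12025$ and $\lambda=0.01195$. Define
$$\psi(d)=0.008\big[(d-11)_+-(d-15)_+\big]-0.006\big[(d-26)_++(d-42)_+\big].$$

**Lemma 10.** *For every $d\ge2$,*
$$\Delta_d:=Y_d-\Lambda(d-1)-\lambda\big(d^2-(c_0-1)(d-2)\big)\ \ge\ d\,\psi(d).$$

*Proof.* The values in Section 4 give
$$\log R_2<\log R_3<0.0905<\kappa<0.09144<\log R_4.$$
By Lemma 7, the minimum in (10) is attained at $i=d$ for $d=2,3$, and at $i=1$ for $d\ge4$. We use $\log\beta=0.0784414\ldots$ and $\log u=-0.1600854\ldots$. Note that $\psi(d)=0$ for $d\le11$.

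**Case $2\le d\le4$.** From (7) we get the following.

| $d$ | lower bound for $Y_d$ | $\Lambda(d-1)+\lambda(d^2-11.58(d-2))$ |
|---|---|---|
| 2 | 0.16811 | 0.168050 |
| 3 | 0.20973 | 0.209669 |
| 4 | 0.27523 | 0.275188 |

**Case $5\le d\le11$.** For all $d\ge5$, the inequality $R_d\ge R_4$ gives
$$\Delta_d\ \ge\ \log U_d-0.0145-0.06352\,d-0.01195\,d^2. \tag{11}$$
For $d=5,6,7,8$, the right side exceeds $0.0003$, $0.007$, $0.026$, $0.058$ respectively.

By Cauchy–Schwarz, $\log U_d$ is convex in $d$. The values of $U_7$ and $U_8$ then give $\log U_d\ge1.345+0.275(d-8)$ for $d\ge8$. The resulting lower bound in (11) is concave in $d$, and it is positive at $d=8$ and at $d=11$. This settles the case.

**Case $d\ge12$.** Put $b=(1+\rho)^3$, $B=1+b=2.124864$, $\alpha=B/b=1.88899\ldots$ and $\sigma'=\sigma/(1+\rho)$. We first show that
$$U_d\ge1.8\,x_d,\qquad\text{where } x_d=\frac{B^d}{(d-7/4)^3}. \tag{12}$$

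Since $\chi\ge(1+\rho)\tau$, formula (5) gives
$$U_d\ge1-\sigma'+\sigma'\langle(1+b\tau)^d\rangle.$$
Write $w=1-\tau$ and $s=(1+b\tau)/B=1-w/\alpha$. The density (3) equals $\frac1{2\pi}w^2(1-w)^{-1/2}(1-w/2)^{-3}$. By the weighted AM–GM inequality and Bernoulli's inequality,
$$(1-w)^{1/7}(1-w/2)^{6/7}\le1-\tfrac47w\le1-\tfrac{15}{14\alpha}w\le s^{15/14}.$$
So the density is at least $\frac1{2\pi}w^2s^{-15/4}$. Hence
$$\langle(1+b\tau)^d\rangle\ge\frac{\alpha^3B^d}{2\pi}\int_{1/B}^1(1-s)^2s^{d-15/4}\,ds\ge\frac{\alpha^3}\pi\Big(x_d-\frac{B^{11/4}}{2(d-11/4)}\Big).$$
In the last step we used that the integral over $[0,1]$ equals $2/\big((d-\frac{11}4)(d-\frac74)(d-\frac34)\big)$, and we bounded $(1-s)^2$ by $1$ on $[0,1/B]$.

Now $\sigma'\alpha^3/\pi=1.901\ldots$, $B^{11/4}<7.95$ and $1-\sigma'>0.113$. So $U_d\ge1.9\,x_d-0.71$. Since $x_d\ge x_{12}>7.8$, this proves (12).

We have $\log B>0.7537$. So (11) and (12) give $\Delta_d/d\ge E(d)$, where
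$$E(x)=0.6901-0.01195\,x-\frac{N(x)}x,\qquad N(x)=3\log(x-\tfrac74)-0.573 .$$
For $x\ge12$ we have $N>6.4$ and $r:=x/(x-\frac74)<1.171$. Hence
$$x^2(N/x)'=3r-N<0,\qquad x^3(N/x)''=2N-6r-3r^2>0.$$
So on $[12,\infty)$ the function $E$ is concave and $E'>-0.012$. On the same range $\psi$ is piecewise linear, with breaks at $15,26,42$ and final slope $-0.012$. It therefore suffices to compare $E$ and $\psi$ at four points:

| $x$ | 12 | 15 | 26 | 42 |
|---|---|---|---|---|
| lower bound for $E(x)$ | 0.012 | 0.0322 | 0.033 | −0.063 |
| $\psi(x)$ | 0.008 | 0.032 | 0.032 | −0.064 |

This completes the proof. ∎

## 7. Proof of Theorem 1

### Step 1: a limiting degree distribution

We claim that there is a probability distribution $q$ on $\{1,2,\dots\}$ such that
$$\sum_d\frac{q(d)}d=\frac12,\qquad\sum_dd\,q(d)=c\,q(1),\qquad\sum_{d\ge j}q(d)\le c\,q(j)\quad(j\ge1), \tag{13}$$
and
$$\log c+4\sum_dq(d)\,\frac{Y_d}d\le\log16. \tag{14}$$

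For $0<\varepsilon\le1$ and $N\ge1$, put
$$w_n=c^{-n}e^{-\varepsilon|n-N|},\qquad \mathcal W=\sum_nw_nM_n<\infty,\qquad \tilde q(d)=\frac1{\mathcal W}\sum_nw_na_n(d).$$
For fixed $\varepsilon$ and $N\to\infty$, we have $\mathcal W\ge w_NM_N=e^{o(N)}$, while $w_nM_n=O(e^{-\varepsilon N})$ for each fixed $n$. So we can let $\varepsilon\to0$ and $N\to\infty$ in such a way that the probability $w_nM_n/\mathcal W$ of each fixed $n$ tends to $0$.

Since $ce^{-\varepsilon}w_{n+1}\le w_n\le ce^\varepsilon w_{n+1}$, Lemma 2 gives
$$\sum_{d\ge j}\tilde q(d)\le ce^\varepsilon\tilde q(j),\qquad ce^{-\varepsilon}\Big(\tilde q(1)-\frac{w_1}{\mathcal W}\Big)\le\sum_dd\,\tilde q(d)\le ce^\varepsilon\tilde q(1).$$
The first inequality shows that the distributions $\tilde q$ have uniformly exponentially small tails. A subsequence therefore converges, together with its moments, to a probability distribution $q$. This $q$ satisfies the last two relations in (13).

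By (2), $\sum_da_n(d)/(dM_n)=(n+1)/(2n)$, which gives the first relation in (13). Finally, $Y_d/d$ is bounded, so averaging Corollary 9 with the probabilities $w_nM_n/\mathcal W$ gives (14).

### Step 2: the contradiction

Suppose that $c\ge c_0$. By (13),
$$\sum_{d\ge2}q(d)\frac{d-1}d=\frac12,\qquad\sum_{d\ge2}q(d)\frac{d-2}d=q(1),\qquad\sum_{d\ge2}d\,q(d)=(c-1)\,q(1).$$
Multiply the inequality of Lemma 10 by $q(d)/d$ and sum over $d\ge2$. This gives
$$\sum_dq(d)\frac{Y_d}d\ \ge\ \frac\Lambda2+\lambda(c-c_0)\,q(1)+\sum_dq(d)\psi(d). \tag{15}$$

It remains to bound the last sum. Put $\theta=1-1/c$ and $A_j=\sum_dq(d)(d-j)_+$. The tail inequality in (13) says that $\sum_{d>j}q(d)\le\theta\sum_{d\ge j}q(d)$. Summing it gives $A_{j+1}\le\theta A_j$. Therefore
$$\sum_dq(d)\psi(d)\ge\Gamma(\theta)A_{11},\qquad\text{where }\Gamma(\theta)=0.008(1-\theta^4)-0.006(\theta^{15}+\theta^{31}).$$

At $\theta_0=1-1/c_0$ we have $\Gamma(\theta_0)>0.00225-0.00220>0$. Also $\theta_0\le\theta\le15/16$, and $|\Gamma'|<0.1$ on $[0,15/16]$. Since $A_{11}\le A_0=c\,q(1)$, it follows that
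$$\sum_dq(d)\psi(d)\ \ge\ -0.1\,(\theta-\theta_0)\,c\,q(1)=-\frac{0.1}{c_0}(c-c_0)\,q(1)\ \ge\ -\lambda(c-c_0)\,q(1).$$

So the left side of (15) is at least $\Lambda/2$. By (14),
$$c\le16\,e^{-2\Lambda}=12.5797\ldots<c_0,$$
contrary to our assumption. Hence $c<12.58$. The statement on the radius of convergence follows from $12.58^{-1/2}>0.2819$. ∎
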